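\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sW}{{\mathcal W}}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trace}{Trace}

\begin{document}
\title[Rigid local systems for $HN$ and $2.Co_1$]{Rigid local systems in characteristic five with monodromy groups $HN$ and $2.Co_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
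We give explicit rigid local systems on the affine line in characteristic $5$, of ranks $133$ and $24$, whose monodromy groups are the Harada--Norton group $HN$ and the Conway group $2.Co_1$. Together with $J_2$, found by Katz and Rojas-Le\'on, these account for all the sporadic groups arising from rigid local systems on the affine line in characteristic $p\ge5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: the setting and the results}

Let $p$ be an odd prime. Our local systems have coefficients in $\overline{\Q_\ell}$, with $\ell\ne p$. Let $\psi$ be a nontrivial additive character of $\F_p$, extended to finite fields by the trace, and let $\chi_2$ be the quadratic character. A local system $V$ on $\A^1$ is \emph{rigid} if it is geometrically irreducible and $\chi(\mathbb P^1,j_\star\End V)=2$. We write $G_{geom}\lhd G_{arith}$ for its monodromy groups.

The simplest examples are the $\sF_{p,D}$, with traces $-\sum_x\psi(x^D+tx)$. Katz and Rojas-Le\'on \cite{KRL} proved that $\sF_{5,7}$ has $G_{geom}=2.J_2$. Katz and Tiep \cite[Ch.~10]{KT} have since found all the $\sF_{p,D}$ with finite monodromy, and no further sporadic group appears. Katz, Rojas-Le\'on and Tiep \cite{KRLT-Spor} determined which sporadic groups come from hypergeometric sheaves on $\G_m$. The group $HN$ is not among them, and $2.Co_1$ occurs there in characteristic $2$, see \cite{KRLT-Co}. Sums with a pole at $x=0$ are studied in \cite{KRLT-Airy}, where they yield the Weyl groups of $E_6$ and $E_8$.

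Take $p=5$, a finite extension $k_0/\F_5$, a square root of $\#k_0$, and $s\in k_0^\times$. Put
$$f_s(x):=\frac{3(x^5+2x)^{21}}{s^3}+\frac{s(x^{20}+x^{10})}{(x^5+2x)^7},\qquad g_s(x):=x^{21}+sx^{17}+\frac{2s^6}{x^3}.$$
Let $\sH_s$ and $\sC_s$ be the local systems on $\A^1/k_0$ whose traces at $t\in k$, for $k/k_0$ finite, are respectively
$$\frac{-1}{\sqrt{\#k}}\sum_{\substack{x\in k\\ x^5+2x\ne0}}\chi_2(x^5+2x)\psi(f_s(x)+tx),\qquad
\frac{-1}{\sqrt{\#k}}\sum_{x\in k^\times}\chi_2(x)\psi(g_s(x)+tx).$$
They are Fourier transforms of sheaves of rank one, so they are rigid \cite[3.0.2]{Ka-RLS}. They are pure of weight zero, of ranks $100+4\cdot8+1=133$ and $20+4=24$.

\begin{thm}\label{main}
\begin{enumerate}
\item Every $\sH_s$ has $G_{geom}=HN$. For one of the two choices of $\sqrt{\#k_0}$, it also has $G_{arith}=HN$.
\item Every $\sC_s$ has $G_{geom}=G_{arith}=2.Co_1$.
\item Let $p\ge5$ and let $S$ be a sporadic simple group. There is a rigid local system on $\A^1/\overline{\F_p}$ whose $G_{geom}$ modulo scalars is $S$ if and only if $p=5$ and $S$ is $J_2$, $Co_1$ or $HN$.
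\end{enumerate}
\end{thm}

As far as we know, no rigid local system with monodromy group $HN$ was known before, in any characteristic. Part (3) classifies groups, not local systems, and we leave its analogue for $p=2,3$ open.

The digit inequalities of \cite{KRL} cannot detect the special relations among the coefficients of $f_s$ and $g_s$, so we prove finiteness differently. We first construct Galois covers of the line, by gluing the $PSU_3(5)$-cover of Gross \cite{Gross} and Katz \cite{Ka-RLSA} to explicit covers near $\infty$. Gluing and enlarging inertia groups are techniques of Harbater \cite{Har} and Raynaud \cite{Ray}. The new point is to enlarge the inertia group in such a way that the resulting local system is rigid, and can therefore be computed from its ramification. This occupies Sections 2--4. Section 5 proves (1) and (2), and Section 6 proves (3). The facts we use about sporadic groups are listed in the appendix.

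\section{Fourier transforms and gluing}

Write $\sL(f)$ for $\sL_{\psi(f)}$, and $f\sim g$ if $f-g$ has the form $h^p-h$. For representations of $I(\infty)$, put
$$(X,Y):=\dim X\dim Y+\dim\Hom_{I(\infty)}(X,Y)-\Swan(X^\vee\otimes Y).$$
For local systems on $\A^1$ over an algebraically closed field, this is $\chi(\mathbb P^1,j_\star(X^\vee\otimes Y))$. So if $X$ and $Y$ are irreducible,
\begin{equation}\label{euler}
(X,Y)\le0\ \text{ if }X\not\cong Y,\qquad \Swan X\ge\dim X+\dim X^{I(\infty)}\ \text{ if $X$ is nontrivial.}
\end{equation}

We recall stationary phase \cite{Lau}. An irreducible $V$ on $\A^1$ with some slope $>1$ is the Fourier transform of an irreducible middle extension $W$. The local monodromy of $W$ at $\infty$ is $\hat X$, where $X=V_{>1}$ is the part of $V$ of slopes $>1$. Here $X\mapsto\hat X$ is an autoequivalence of the representations with slopes $>1$, and $\Swan\hat X=\Swan X=\dim X+\dim\hat X$. The rest of $V|I(\infty)$ is a sum over the finite singularities $x_0$ of $W$. The term for $x_0$ is $\sL(x_0t)$ times the local Fourier transform of $W/W^{I(x_0)}$; this transform has slopes $<1$ and determines $W/W^{I(x_0)}$.

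We also use the following case of the formula of Abbes and Saito \cite{AS}.

\smallskip\noindent\textbf{(AS)} \emph{Let $\phi$ have a pole of order $n\ge2$, prime to $p$, at $x=0$ or $x=\infty$, with $p\cdot{\rm ord}(x\phi''/\phi')<(p-2)n$. For $\theta$ tame, the local Fourier transform of $\sL(\phi)\otimes\theta$ is the direct image of $\sL(\phi+tx)\otimes\theta\otimes\chi_2(\phi'')$ by $x\mapsto t=-\phi'(x)$.}

\begin{lem}\label{hat}
If $X,Y$ have all slopes $>1$, then $(X,Y)=(\hat X,\hat Y)$. If $X$ and $Y$ agree on wild inertia and $\dim\hat X=1$, then $\hat Y$ is a tame twist of $\hat X$.
\end{lem}
\begin{proof}
Denote dimensions by lower case letters. Extend $X,Y$ to local systems on $\G_m$ tame at $0$ \cite{Ka-LG}, and then by zero to $\A^1$. Their $R\Hom$ has Euler characteristic $-\Swan(X^\vee\otimes Y)$, and Fourier transform preserves $R\Hom$. The transform of the first is lisse on $\A^1$, and at $\infty$ it is the sum of $\hat X$ and a tame part of dimension $x$; similarly for the second. The Euler--Poincar\'e formula gives
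$$\Swan(X^\vee\otimes Y)-xy=\Swan(\hat X^\vee\otimes\hat Y)-\hat x\hat y.$$
Both assertions follow, the second because the left side depends only on wild inertia.
\end{proof}

Until the end of Section 5, we take $p=5$. Let $\K$ be a complete, algebraically closed, nontrivially valued field of characteristic $5$.

\begin{lem}\label{glue}
Let $G$ be a finite group. Let $Y_1$ and $Y_2$ be \'etale $G$-torsors over $\A^1/\K$ and $\G_m/\K$ which are isomorphic over a circle $|t|=R$. Then some \'etale $G$-torsor over $\A^1/\K$ agrees with $Y_1$ over $|t|\le R$ and with $Y_2$ over $\K((1/t))$.
\end{lem}
\begin{proof}
Extend $Y_2$ to a branched cover at $\infty$, and glue its part over $|t|\ge R$ to the part of $Y_1$ over $|t|\le R$. The result is algebraic by rigid GAGA, as in \cite{Ray}.
\end{proof}

Fix $\delta\in\F_{25}$ with $\delta^2=2$. It has order $8$, and $\delta^5=-\delta$. Let $T(v)$ be the Hermitian curve
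$$y^{25}-y=v,\qquad z^5-z=\delta y^6,$$
viewed as a cover of the $v$-line. Its Galois group $Q_0=5^{1+2}$ consists of the maps $(y,z)\mapsto(y+e,z-\delta e^5y+e')$, with $e\in\F_{25}$ and $e'^5-e'=\delta e^6$. Let $Z$ be the centre of $Q_0$. The map $(y,z)\mapsto(y^5,-z^5)$ identifies the covers $T(v)$ and $T(v^5)$.

From now on $u^8=t$. Over $t\ne0$, the cover $T(u^7)$ is Galois with group
$$B=Q_0\rtimes\langle c\rangle,\qquad c(u,y,z)=(\delta u,\delta^7y,2z).$$
The element $c$ acts irreducibly, with order $8$, on $Q_0/Z$.

Let $\sJ$ be the rank five local system on the $(\mu,\nu)$-plane with traces
$$-\sum_X\psi(\Phi(X)),\qquad\Phi(X):=-\delta X^6+\mu X^2+\delta\nu X,$$
and let $\sW$ be its restriction to $\nu=0$. On the \'etale cover $\Phi'(y)^5=\delta y$, of degree $25$, the substitution $X\mapsto X+y$ gives
\begin{equation}\label{square}
\sJ\cong\sL(\Phi(y))\otimes\sW(\mu).
\end{equation}
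When $\mu=0$, this cover is $y^{25}-y=\nu^5$, and $\Phi(y)=y\Phi'(y)\sim\delta y^6$. So on the line $\mu=0$, the sheaf $\sJ$ is attached to $T(\nu^5)$ and a faithful irreducible representation of $Q_0$.

By Katz \cite{Ka-RLSA}, see also \cite[Ch.~10]{KT}, the sheaf $\sF_{5,21}$ has $G_{geom}=U:=PSU_3(5)$. Let $Y_U$ be the corresponding $U$-torsor over $\A^1$.

\begin{lem}\label{unitary}
Over $\overline{\F_5}((1/u))$, the sheaf $\sF_{5,21}$ is attached to $T(u^7)$ and the sum of the four faithful irreducible representations of $Q_0$. This embeds $B$ in $U$. For $R>1$, the torsor $Y_U$ is connected over $|t|\le R$, and over $|t|=R$ it is induced from the $B$-torsor $T(u^7)$.
\end{lem}
\begin{proof}
Purely inseparable extensions are harmless. The substitution $x=-\delta u^{2/5}X$ turns $x^{21}+tx$ into $\lambda(X^{21}-X)$, where $\lambda=\delta u^{42/5}$. By stationary phase in $\lambda$, there is one contribution from each critical point $i\in\F_5^\times$. At $X=i(1+h)$ we have
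$$X^{21}-X=-i(h^5+h^6)+O(h^{10}).$$
By Hensel's lemma, a substitution $h\mapsto h+O(h^5)$ removes the error term. The only critical point of $h^5+h^6$ is $0$, so the contribution of $i$ is the local monodromy of $\sum_h\psi(-i\lambda(h^5+h^6))$. After rescaling $h$, this is $\sJ$, formed with $\psi^i$, at $\mu=0$ and $\nu^5=u^{7/5}$. This proves the first assertion.

The kernel of the resulting map $B\to U$ meets $Q_0$ trivially, hence centralizes $Q_0$, hence is trivial. Over $|t|\le1$, the torsor $Y_U$ has good connected reduction. Finally, every element of $\overline{\F_5}((1/t))$ converges on $|t|=R$.
\end{proof}

Letting $s$ vary, we get sheaves $\sH$ and $\sC$ on $(\G_m\times\A^1)/\F_5$. They are lisse by Deligne's semicontinuity theorem, because the Swan conductors in $x$ are constant. Their traces are real, because $f_s$ and $g_s$ are odd and $\chi_2(-1)=1$.

\begin{lem}\label{spread}
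Consider a local system on $\G_m\times\A^1$ over a finite field, pure of weight zero with real traces. Suppose that on the geometric generic line its monodromy group is $G=HN$ in degree $133$, or $G=2.Co_1$ in degree $24$. Then $G_{arith}\subset\pm G$.
\end{lem}
\begin{proof}
The group $G_{arith}$ normalizes $G$. No outer automorphism of $G$ fixes the character, so $G_{arith}$ lies in $G$ times the scalars. The local system is irreducible and self-dual, so these scalars are $\pm1$.
\end{proof}

\section{Finiteness of the monodromy in rank 133}

Let $G=HN$, acting on $V$ with character $\chi$ of degree $133$. Fix $a$ in the class 5A, so that $C_G(a)=\langle a\rangle\times U\supset B$. Write $V=V'\oplus V^Z$.

\begin{lem}\label{HNgroup}
The group $Z$ is of type {\rm 5B}. On $V^Z$, the element $a$ has the eigenvalue $1$ once, and each other fifth root of unity $8$ times. The group $Q:=O_5(N_G(Z))=5^{1+4}$ is the central product of $Q_0$ and a group $\langle a,b\rangle=5^{1+2}$, where $c$ acts on $\langle b\rangle$ as it does on $Z$. The generator $[a,b]$ of $Z$ may be prescribed.
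\end{lem}
\begin{proof}
As $\chi(a)=-7$, the eigenspaces of $a$ have dimensions $21,28,28,28,28$. In any representation of $B$, the part moved by $Z$ has dimension $20k$ for some $k$, and a generator of $Z$ has trace $-5k$ on it. Here $k\le1$ in each eigenspace, so $\chi\ge133-125=8$ on $Z$. By (H1) equality holds, which gives the first two assertions.

The subgroup $Q_0\cap Q$ is $c$-stable of index at most $5$ in $Q_0$, so $Q_0\subset Q$. The element $a$ fixes the nondegenerate plane $Q_0/Z$ of the symplectic space $Q/Z$ pointwise, so $(a-1)^2=0$ on $Q/Z$. In a solvable linear group in characteristic $5$ with $O_5=1$, an element of order $5$ has minimal polynomial of degree at least $4$ \cite[Theorem B]{HH}. Hence $a\in Q$. Thus $a$ lies in $C_Q(Q_0)=5^{1+2}$. We take $b$ in a $c$-stable subgroup of order $5$ lifting the other eigenline of $c$ on $C_Q(Q_0)/Z$.
\end{proof}

Choose $\gamma\in\K$ with $0<|\gamma|<1$. Consider the \'etale cover of $\G_m$ given by $u^8=t$ and
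\begin{equation}\label{outer}
\begin{aligned}
y^{25}-y&=\gamma u^7-\gamma^{25}u^{15},&\qquad w^5-w&=t,\\
z^5-z&=\delta y^6+t\xi,&\xi^5-\xi&=\delta\gamma^6u^2.
\end{aligned}
\end{equation}
The group $B$ acts by the same formulas as before, with $c\xi=2\xi$. Let $a$ act by $w\mapsto w+1$, and $b$ by $(\xi,z)\mapsto(\xi+1,z+w)$. By Lemma \ref{HNgroup}, this makes \eqref{outer} a torsor under $Q\langle c\rangle\subset G$. The characters of $Q/Z$ correspond to the sheaves
\begin{equation}\label{chars}
\sL(jt+\omega\gamma u^7-\omega^5\gamma^5u^3+\beta\delta\gamma^6u^2),\qquad j,\beta\in\F_5,\quad\omega\in\F_{25}.
\end{equation}
These are distinct at $\infty$, so the inertia group there is all of $Q\langle c\rangle$.

\begin{prop}
There is a connected \'etale $G$-torsor over $\A^1/\K$ which at $\infty$ is induced from \eqref{outer}.
\end{prop}
\begin{proof}
Let $Y_1$ be the $(\langle a\rangle\times U)$-torsor formed from $w^5-w=t$ and the pullback of $Y_U$ by $t\mapsto\gamma^{8/7}t$. On the circle $|t|=|\gamma|^{-2}$ it is induced from $w^5-w=t$ and $T(\gamma u^7)$, whose coordinates we call $y_0,z_0$. On this circle $|y_0|=|\gamma|^{-3/100}$. The equations \eqref{outer} then have a unique solution with the same $u,w$ and with $|y-y_0|$, $|\xi|$, $|z-z_0|$ all less than $1$. Indeed, $|y-y_0|=|\gamma|^{85/4}$ and $|\xi|=|\gamma|^{11/2}$, so that $|\delta(y^6-y_0^6)+t\xi|<1$. By uniqueness, this solution is equivariant for $\langle a\rangle\times B$.

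So Lemma \ref{glue} applies to the two induced $G$-torsors. The monodromy group of the result contains a conjugate of $Q$ and has $U$ as a subquotient. By (H3) it is $G$.
\end{proof}

We now regard $V$ as an irreducible local system on $\A^1/\K$, and compute its inverse Fourier transform $W$. Put $L:=x^5-x$.

\begin{lem}\label{top}
The sheaf $W$ has rank one. At $\infty$ it is a tame twist of $\sL(-\gamma^{-24}L^{21})$.
\end{lem}
\begin{proof}
The space $V'$ is the sum of the four faithful irreducible representations of $Q$. It is induced from the sum of the four faithful irreducible representations of $Q_0$, extended trivially to $Q_0\times\langle b\rangle$. The fixed field of this subgroup is $\K((1/\eta))$, where $\eta^8=w$ and $u=\eta^5(1-\eta^{-32})^{1/8}$. We have
\begin{gather*}
u^7=\eta^{35}+\eta^3+O(\eta^{-29}),\qquad u^{15}=\eta^{75}+O(\eta^{-85}),\\
w^5u^2=\eta^{50}+\eta^{18}+O(\eta^{-14}).
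\end{gather*}
So $y=y_1-\alpha+O(\eta^{-29})$, where $\alpha=\gamma\eta^3$ and $y_1^{25}-y_1=\gamma\eta^{35}$. Since $-\delta\alpha y_1^5\sim\delta\alpha^5y_1^{25}$,
$$\delta y^6\sim\delta y_1^6+\delta\alpha^5(y_1^{25}-y_1)+\delta\alpha^6=\delta y_1^6+\delta\gamma^6(\eta^{50}+\eta^{18}).$$
The element $z-w\xi$ is fixed by $b$, and satisfies
$$(z-w\xi)^5-(z-w\xi)=\delta y^6-\delta\gamma^6w^5u^2\sim\delta y_1^6$$
over $\K((1/\eta))(y)$. Hence the fixed field of $b$ is $T(\gamma\eta^{35})$.

By Lemma \ref{unitary}, $V'$ therefore agrees on wild inertia with the direct image, by $w\mapsto w^5-w$, of $\sF_{5,21}(\gamma^{8/7}w^5)$. The latter sheaf is given by the sums $\sum_X\psi(\gamma^{-24}X^{21}+w^5X)$. As $(w^5-w)x\sim-w^5L$, its direct image is the Fourier transform of $\sL(-\gamma^{-24}L^{21})$. By \eqref{chars}, the slopes of $V^Z$ are at most $1$. Now apply Lemma \ref{hat}.
\end{proof}

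\begin{lem}\label{poles}
The finite singularities of $W$ are the points $j\in\F_5$. At $0$ its local monodromy is $\chi_2$. At $x=j+h$, for $j\ne0$, it is $\chi_2(h)\otimes\sL(\phi_j)$, where
$$\phi_j=\gamma^8\lambda_j(-2h^{-7}+h^{-3}+\kappa_j\delta h^{-2}).$$
Here $\kappa_j=-\kappa_{-j}\in\F_5$, the $\lambda_j=\lambda_{-j}$ are cube roots of unity, and $\lambda_1\ne\lambda_2$.
\end{lem}
\begin{proof}
Split $V^Z=\bigoplus V_j$ according to the value of $j$ in \eqref{chars}; these are the eigenspaces of $a$. The line $V_0$ is self-dual, and it is nontrivial by \eqref{euler}. So it is $\chi_2(t)$, which gives the assertion at $0$.

For $j\ne0$, either $Q_0$ acts trivially on $V_j$, or $V_j$ is a single $c$-orbit of eight characters with $\omega\ne0$. In the second case these $\omega$ fill out two $\F_5$-lines. Then an element $g\in Q_0\smallsetminus Z$ has trace $3$ or $-2$ on $V_j$, and some $g$ has trace $3$. Since $V_{-j}$ is dual to $V_j$,
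$$1+2\Trace(g|V_1)+2\Trace(g|V_2)=\chi(g)\le8.$$
This excludes the first case. It also shows that the orbit invariants $\lambda_j:=\omega^8$ differ for $j=1,2$. The ratio $\kappa_j:=\beta/\omega^6$ is likewise constant on the orbit.

Thus $V_j$ is the direct image of \eqref{chars} by $u\mapsto u^8$. The equation $u^8=-\phi_j'(h)$ has a solution $h=-\omega\gamma u^{-1}(1+O(u^{-4}))$, at which
$$\phi_j+th=\omega\gamma u^7-\omega^5\gamma^5u^3+\beta\delta\gamma^6u^2+O(u^{-1}).$$
As $\phi_j''$ has a pole of odd order, (AS) completes the proof.
\end{proof}

\begin{thm}\label{HNfinite}
The group $G_{arith}$ of $\sH$ lies in $\{\pm1\}\times HN$.
\end{thm}
\begin{proof}
Let $s$ be $\gamma^8$ times a cube root of unity; it is transcendental over $\F_5$. Absorbing this cube root into the $\lambda_j$, and replacing $a$ by $a^2$ from the start if necessary, we may assume that $\lambda_j=2(j^4+\delta j^2)$. Let $A(X)=\sum A_iX^i$ be the polynomial of degree at most $9$ with
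$$A(0)=A'(0)=0,\qquad A(j)=2\lambda_j,\quad A'(j)=-\kappa_j\delta\lambda_j\quad(j\in\F_5^\times).$$
It is even, with coefficients in $\F_{25}$. The function $sA(x^5)/L^7$ has polar part $\phi_j$ at $j\ne0$ and is regular at $0$. Its polynomial part is $\sim$ a linear function. So by Lemmas \ref{top} and \ref{poles}, a translate of $V$ is the Fourier transform of
\begin{equation}\label{W}
\chi_2(L)\otimes\sL\bigl(-s^{-3}L^{21}+sA(x^5)/L^7\bigr).
\end{equation}

We determine $A$ by integrality. Lemma \ref{spread} applies to this family, so its exponential sums over $\F_{25}$ are divisible by $5$. For $x\in\F_{25}\smallsetminus\F_5$ we have $L^4=-1$, whence $\chi_2(L)=-1$, $L^{21}=-L$ and $L^{-7}=L$. Given $s\in\F_{25}^\times$, choose $t$ to cancel the additive term $s^{-3}L$. We find that $5$ divides $\sum_{x\in\F_{25}}\psi(\tau(x))$, where
$$\tau(x):=\Trace_{\F_{25}/\F_5}(sLA(x^5)).$$
The five fibres of $\tau$ thus have sizes congruent modulo $5$, and so $\sum_x\tau(x)^2=0$. This sum is a polynomial in $s$ of degree at most $10$, so its coefficient of $s^2$ vanishes. Replacing $x$ by $x^5$ in that coefficient gives
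$$0=\sum_{x\in\F_{25}}L^2A(x)^2=-2A_6A_8.$$

On the other hand, $A=-(X^4+\delta X^2)+(X^5-X)(A_8X^3+A_6X)$, so that
$$A'(j)=-j(\delta\lambda_j+A_6+A_8j^2).$$
Hence $A_6+A_8\in\delta\lambda_1\F_5$ and $A_6-A_8\in\delta\lambda_2\F_5$. These two lines are distinct and $A_6A_8=0$, so $A_6=A_8=0$.

Finally, take $\upsilon$ with $\upsilon^2=-\delta$. The substitution $x\mapsto\upsilon x$ turns $L$ into $2\upsilon(x^5+2x)$, and turns the phase in \eqref{W} into $f_{s'}$ with $s'=-2s(2\upsilon)^{-7}$. So Lemma \ref{spread} applies to $\sH$.
\end{proof}

\section{Finiteness of the monodromy in rank 24}

Here the cover near $\infty$ comes from $\sJ$. The sheaf $\sW$ has $G_{geom}=SL_2(5)$, in a total Weil representation \cite{Ka-RLSA}, \cite{KT-Sp}. Apply (AS) in the variable $X^2$. It shows that on wild inertia at $\mu=\infty$, the sheaf $\sW$ is the sum of the $\sL(-\mu e^2)$ over the five roots of $e^5=\delta\mu e$.

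\begin{lem}
The sheaf $\sJ$ has $G_{geom}=\Gamma:=Q_0\rtimes SL_2(5)$.
\end{lem}
\begin{proof}
By \eqref{square}, $G_{geom}$ has order at most $125\cdot120$, and the normal subgroup coming from the geometric generic line $\mu={\rm const}$ has order at most $125$. That subgroup contains the group $Q_0$ of the line $\mu=0$. The line $\nu=0$ supplies $SL_2(5)$, which has no nontrivial normal $5$-subgroup.
\end{proof}

For $\epsilon\ne0$, let $\sJ_\epsilon$ be the pullback of $\sJ$ by $(\mu,\nu)=(\epsilon u^4,u^7)$. Define $r,Y,H$ by
$$r=u^2=Y^5-\delta\epsilon Y,\qquad H=-\epsilon r^3Y^2.$$
Put $K=\K((1/u))$ and $K_1=K(Y)$. The extension $K_1/K$ is cyclic of degree $5$, with break $2$.

\begin{lem}\label{Jlocal}
On the wild inertia group of $K$, the sheaf $\sJ_\epsilon$ is induced from the character $\sL(H)$ of $K_1$. The image of this group has order $5^4$.
\end{lem}
\begin{proof}
We consider only the actions of wild inertia groups. The point $X=uY$ satisfies $\Phi'(X)=0$ and $\Phi(X)=H$. With $y=X+\eta$, the equation $\Phi'(y)^5=\delta y$ becomes
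$$(2\mu\eta-\delta\eta^5)^5=\delta(X+\eta).$$
It has five roots of the order of $u^{-93/25}$. Their differences lie in $K$ and are of the order of $u^{-5}$. They generate a cyclic extension $K_2/K_1$ of degree $5$, with break $32$. Over $K_2$,
$$\Phi(y)=H-\Phi'(y)^5\eta^5+\mu\eta^2\sim H-\mu\eta^2+\delta\eta^6\sim H.$$
The nontrivial characters in $\sW$ have break $6$ over $K$, hence break $22$ over $K_1$. So they stay nontrivial over $K_2$. By \eqref{square}, $\sL(H)$ occurs exactly once in $\sJ_\epsilon$ over $K_2$. Over $K_1$ this line is therefore $\sL(H)\otimes\theta$, for a character $\theta$ of ${\rm Gal}(K_2/K_1)$.

The automorphism $(u,X,\eta)\mapsto(\delta u,\delta^3X,\delta^3\eta)$ multiplies $\Phi$ and $H$ by $2$. It has the same effect as replacing $\psi$ by $\psi^2$, so it carries $\theta$ to $\theta^2$. But it commutes with ${\rm Gal}(K_2/K_1)$, because $\delta^{-5}=\delta^3$. Hence $\theta=1$.

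The first difference of $H$ under a generator of ${\rm Gal}(K_1/K)$ has degree $16$ in $Y$. The second is a nonzero multiple of $r^3$, which is nontrivial over $K_1$. So the five conjugates of $\sL(H)$ are distinct and generate a group of order $5^3$. Both assertions follow.
\end{proof}

\begin{lem}\label{legendre}
Put $s=-\epsilon/\delta$. The direct image of $\sL(H)$ by $Y\mapsto t=r^4$ is the local Fourier transform at $\infty$ of a tame twist of $\sL(x^{21}+sx^{17})$.
\end{lem}
\begin{proof}
Put $x:=dH/dt=-\delta Y^6/r$ and $\phi:=H-tx$, so that $t=-d\phi/dx$. The quantity $v:=-\delta/x$ equals $Y^{-1}-\delta\epsilon Y^{-5}$. Hence $Y^{-1}=v+\delta\epsilon v^5+O(v^{25})$, and
$$\phi=v^3Y^{25}(\delta Y^{-1}-\epsilon Y^{-5})=\delta v^{-21}+\epsilon v^{-17}+O(v^3)=x^{21}+sx^{17}+O(x^{-3}).$$
The condition in (AS) reads $5\cdot4<3\cdot21$, so (AS) applies.
\end{proof}

\begin{thm}\label{Cofinite}
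The group $G_{arith}$ of $\sC$ lies in $2.Co_1$.
\end{thm}
\begin{proof}
Embed $U$ in $Co_1$ as in (C1). A generator of $Z$ then has trace $-1$, so $N_{Co_1}(Z)=5^{1+2}{:}GL_2(5)$. Its normal subgroup $5^{1+2}$ is $Q_0$, because $c$ is irreducible on $Q_0/Z$. Choose a complement containing $c$. By (C2), this complement is identified with the centralizer of $c^4$ in ${\rm Aut}(Q_0)$.

The map $(\mu,\nu)\mapsto(-\mu,\delta^7\nu)$ carries $\sJ$ to its Galois conjugate formed with $\psi^2$. So it lifts to an automorphism of order $8$ of the $\Gamma$-cover of the plane, fixing a point above the origin. Pulling back by $(\epsilon u^4,u^7)$, we obtain a torsor $Y_\epsilon$ over $t\ne0$, under a group $\Gamma\rtimes\langle c\rangle$. For $\epsilon=0$ it is induced from the $B$-torsor $T(u^7)$.

The element $c^4$ is trivial on the line $\nu=0$, so it centralizes $SL_2(5)$. The action of $SL_2(5)\rtimes\langle c\rangle$ on $Q_0$ therefore defines a homomorphism
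$$\Gamma\rtimes\langle c\rangle\longrightarrow N_{Co_1}(Z),$$
which is injective on $\Gamma$ and is the identity on $B$.

Fix $R>1$. By Krasner's lemma, $Y_\epsilon\cong Y_0$ over $|t|=R$ for all sufficiently small $\epsilon\in\K^\times$. Choose such an $\epsilon$, with $|\epsilon|<1$, and glue $Y_\epsilon$ to $Y_U$ by Lemma \ref{glue}. By Lemma \ref{Jlocal}, the monodromy group of the result has order divisible by $7\cdot5^4$. So it is $Co_1$, by (C3). Since $\pi_1(\A^1/\K)$ has cohomological dimension one, we may lift to $2.Co_1$. We obtain an irreducible local system $V$ of rank $24$. At $\infty$ it is $V'\oplus V^Z$, with dimensions $20$ and $4$.

The double cover splits over $\Gamma$, because $SL_2(5)$ has trivial multiplier. As $\Gamma$ is perfect, an irreducible representation of $Q_0$ has at most one extension to $\Gamma$. So $V'|\Gamma$ is the sum of the four conjugates of $\sJ$. By Lemma \ref{Jlocal}, $V'$ agrees on wild inertia with the representation of Lemma \ref{legendre}.

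The group $Q_0$ is trivial on $V^Z$. A Sylow $5$-subgroup is not, since it contains elements without fixed vectors. By rationality, wild inertia acts on $V^Z$ by the four nontrivial characters of its image in $SL_2(5)$. These are the $\sL(\kappa r^3)$ with $\kappa^4=2\epsilon^6$. So $V^Z$ is the direct image by $r\mapsto r^4$ of $\sL(\kappa r^3)\otimes\theta$, with $\theta$ tame. The square of a tame generator is orthogonal and exchanges two dual isotropic lines. Its own square is then trivial on those lines, so $\theta=1$. By (AS), $V^Z$ is the local Fourier transform at $0$ of $\chi_2(x)\otimes\sL(-\epsilon^6x^{-3})$.

Now $-\epsilon^6=2s^6$. By Lemma \ref{hat} and stationary phase, $V$ is the Fourier transform of $\chi_2(x)\otimes\sL(g_s)$. As $s$ is transcendental, Lemma \ref{spread} applies.
\end{proof}

\section{Determination of the monodromy groups}

\begin{proof}[Proof of Theorem \ref{main}(1)]
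The group $G_{geom}$ of $\sH_s$ has no nontrivial quotient of order prime to $5$. So by Theorem \ref{HNfinite} it lies in $HN$, and its order is divisible by $5$. It is irreducible of degree $133$, so its order is also divisible by $19$. By (H3) it is $HN$. The projection of $G_{arith}$ to $\{\pm1\}$ is a character $(\pm1)^{\deg}$, and is trivial for one choice of $\sqrt{\#k_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Theorem \ref{Cofinite}, it suffices to show that $G_{geom}$ maps onto $Co_1$. Lemmas \ref{Jlocal} and \ref{legendre} hold for every $s\ne0$. So the wild inertia group $P$ of $\sC_s$ has order $5^4$. It has an abelian subgroup $P_1$ of index $5$, and the break of $P/P_1$ is $1/4$. There is only one abelian subgroup of index $5$, since $|Z(P)|=5$.

By (C3), a proper image of $G_{geom}$ would lie in $5^{1+2}{:}GL_2(5)$ or in $5^3{:}(4\times A_5).2$. In the first case $\sC_s$ would be reducible. In the second, $P_1$ would be normal in $G_{geom}$. A nontrivial irreducible representation of $G_{geom}/P_1$ would then have slopes at most $1/4$, contrary to \eqref{euler}.
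\end{proof}

\section{Elimination of the other sporadic groups}

The ``if'' part of Theorem \ref{main}(3) follows from (1), (2) and \cite{KRL}. For the converse, suppose that $V$ is rigid with projective monodromy group $S$, where $p\ge5$ and $(S,p)$ is not one of the three listed pairs. Central extensions lift over $\A^1$. So after a rank one twist, we may assume that $G=G_{geom}$ is quasisimple.

Let $\chi$ be the character of $V$ and $n$ its degree. Let $\rho$ be the maximum of $|\chi(g)|/n$ over the nontrivial $p$-elements of $G$. Let $P\subset I\subset G$ be the wild inertia and inertia groups, with upper numbering $I^v$. Put $N=|P|$, and let $c$ generate a complement to $P$ in $I$.

For a function $\phi$ on $P$, set
$$\langle\phi\rangle:=\int_0^\infty\frac1{|I^v|}\sum_{1\ne g\in I^v}\phi(g)\,dv,\qquad\text{and define $J$ by}\quad\langle1\rangle=1+\frac JN.$$
A character $\phi$ of $I$ has Swan conductor $\phi(1)\langle1\rangle-\langle\phi\rangle$. Taking the permutation character on $I/\langle c\rangle$ shows that $J$ is an integer. The Hurwitz formula gives $J/N\ge1/|I|-2/|G|>0$. In particular the largest slope $\sigma$ exceeds $1$.

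The group $E=I^\sigma$ is elementary abelian and central in $P$; let $q$ be its order. The orbits of $c$ on its nontrivial characters all have the same length $m$. This length is the denominator of $i/[I:P]$, where $i$ is the last lower break \cite[IV, \S2]{Serre}.

Write $V=V'\oplus V^E$ and $n'=\dim V'$. Let $\mu_\lambda$ be the multiplicity in $V$ of the character $\lambda$ of $E$, and put $M:=\sum_{\lambda\ne1}\mu_\lambda^2$. Orthogonality of characters gives
\begin{equation}\label{parseval}
n'\ge\frac{q-1}q(1-\rho)n,\qquad M\le\frac{n'^2}{q-1}+\frac{q-1}q\rho^2n^2.
\end{equation}
In particular $n'\ge n/2$, by (A2).

\begin{lem}\label{dom}
We have $(V',V')\ge2$ and $(2\sigma-1)mM>n'^2$.
\end{lem}
\begin{proof}
The inverse Fourier transform $W$ of $V$ has index of rigidity $2$ \cite[3.0.2]{Ka-RLS}. Its finite singularities can only lower this index, so $(V_{>1},V_{>1})\ge2$ by Lemma \ref{hat}. Write $V_{>1}=V'\oplus X$, with $x=\dim X\le n'$ and $\hat x=\dim\hat X\le(\sigma-1)x$. By Lemma \ref{hat} again,
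$$(X,X)\le2\min(x,\hat x)^2\le2(\sigma-1)xn'=-2(V',X).$$
This proves the first inequality.

Now split $V'=\bigoplus V_i$ according to the $c$-orbits of characters of $E$, with $\dim V_i=n_i$. Then $(V_i,V_i)\le2(\sigma-1)^2n_i^2$, and $(V_i,V_j)=-(\sigma-1)n_in_j$ for $i\ne j$. As $\sum n_i^2=mM$, the second inequality follows.
\end{proof}

By (A1), the next three propositions cover all cases, and so complete the proof of Theorem \ref{main}. We use repeatedly that \emph{if $\chi$ is real on $I$, then $\chi$ is real}. This follows from \eqref{euler} applied to $V$ and $V^\vee$.

\begin{prop}
The group $P$ is not elementary abelian of order $p$ or $p^2$.
\end{prop}
\begin{proof}
Suppose it is. Then $\sigma=(m+k)/m$, with $k\ge1$ and $p\nmid m+k$. If $V_i$ has multiplicity $\mu_i=n_i/m$, then
$$(V_i,V_i)\le\mu_i^2\bigl(m+1-k(m-1)\bigr)\le2\mu_i^2,\qquad(V_i,V_j)\le-m\mu_i\mu_j\quad(i\ne j).$$
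If $m=q-1$, then $k\ge2$ and $(V',V')<0$. So Lemma \ref{dom} gives
\begin{equation}\label{ab}
m\le(q-1)/2,\qquad(m+2)M>n'^2.
\end{equation}

Suppose $q=p$. By (A2), the $\mu_\lambda$ with $\lambda\ne1$ lie within a factor $2$ of one another, so $M\le\frac98n'^2/(p-1)$. Then \eqref{ab} forces $p=5$ and $m=2$, with unequal multiplicities. By (A2), $S$ is $J_1$ or $J_3$ and $\rho\le1/6$. Hence $n_0:=\dim V^E\le n/3$ and $d:=M+n_0^2\le2n^2/9$. As $\sigma\ge3/2$,
$$(V,V)\le n^2+\tfrac12(d+n_0^2)-\tfrac32(n^2-d)\le0,$$
a contradiction.

Suppose $q=p^2$. Then \eqref{parseval} and \eqref{ab} give
$$\frac{\rho^2}{(1-\rho)^2}>\frac{q-5}{q(q+3)}\ge\frac1{(p+1)^2},$$
so $\rho>1/(p+2)$. By (A3), $\chi|P$ is a sum of $n$ distinct nontrivial characters, and \eqref{ab} gives $m=n$. For $2.Co_1$ this contradicts (A3). For $6.Suz$, the element $c$ permutes twelve lines cyclically and has determinant $1$, so $c^{12}=-1$. As $c^6$ inverts $P$, the character $\chi$ is real on $I$. But $\chi$ is not real.
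\end{proof}

\begin{prop}
If $(S,p)\ne(J_4,11)$ and $|S|_p=p^3$, then $P$ is not a Sylow subgroup.
\end{prop}
\begin{proof}
Suppose it is. Then $P$ is extraspecial of exponent $p$, and $E=Z(P)$. Let $u_1\le u_2$ be the breaks of $P/E$. We first note:

\smallskip\noindent$(*)$ \emph{If one of $\sigma$ and $u_1+u_2$ has numerator divisible by $p$, then it is at most the other.}

\smallskip\noindent Indeed, over the tame subfield the $P$-extension has equations $y_i^p-y_i=h_i$ for $i=1,2$, and $z^p-z=h_2y_1+h_3$. A faithful irreducible representation is ${\rm Ind}\,\sL(h_2y_1)\otimes\sL(h_3)$. Measured in $t$, the first factor has slope $u_1+u_2$. The second is tame or has slope with numerator prime to $p$. This gives $(*)$.

Put $D=p(p-1)$. By (A4), $V'|P$ consists of $\mu$ copies of the sum $X$ of the faithful irreducible representations of $P$. Extend $X$ to $I$. Then $\sigma=1+k/D$ for an integer $k\ge1$. The regular representation of $P/E$ extends to $I$, so its Swan conductor $j=(p-1)(u_1+pu_2)$ is also an integer. Counting slopes gives $(V',V')\le\mu^2\Delta$, where
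$$\Delta:=(X,X)=pD+\frac{p-1}m-kp(p-2)-(p-1)j.$$
Since $\Delta>0$, we have $k\le p+1$, and so $\sigma\le13/10$. Lemma \ref{dom} then forces $m=p-1$. The last lower break divided by $[I:P]$ is $p^2\sigma-j$, so $k$ is prime to $p-1$.

If $k=p$, then $\Delta>0$ gives $j\le p+1$. Thus $u_1+u_2<1<\sigma=p/(p-1)$, contrary to $(*)$. So $k$ is prime to $D$. Then $\hat X$ is tamely induced, in degree $k$, from a character of conductor $D+k$ prime to $k$. By Lemma \ref{hat},
$$\Delta=k^2+1-(k-1)(D+k).$$
Hence $k=1$ and $\Delta=2$, which gives $j=p^2-p+1$.

If $u_1<u_2$, both lie in $\frac1{p-1}\mathbb Z$. Then $u_1=1/(p-1)$ and $u_2=1$, again contrary to $(*)$. So
$$u_1=u_2=\frac{p^2-p+1}{p^2-1}.$$
For $p=7$ and $p=13$, the element $c$ would act on $P/E$ with order $48$ and $168$ respectively. This is excluded by (A4).

Thus $p=5$, $\sigma=21/20$ and $u_1=u_2=7/8$. The nontrivial characters of $P/E$ form three $c$-orbits of length $8$. Let $\nu_1,\nu_2,\nu_3$ be their multiplicities in $V$, let $\nu$ be their sum, and let $\nu_0=\dim V^P$. By \eqref{euler}, $\nu+\nu_0\le\mu$, so $n\le28\mu$. Counting slopes gives
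$$2=(V,V)\le8\bigl((\mu-\nu)^2+\nu_1^2+\nu_2^2+\nu_3^2\bigr)-6\mu^2-2\nu_0(\mu-\nu-\nu_0).$$
So one of $\mu-\nu,\nu_1,\nu_2,\nu_3$ exceeds $3\mu/4$. In the first case, a generator of $E$ has trace $8\nu+\nu_0-5\mu<-9\mu/4$. If $\nu_i>3\mu/4$, some noncentral element of $P$ has trace $5\nu_i-2\nu+\nu_0>7\mu/4$. In either case $\rho>1/16$, and (A5) applies.

For $n=22$ or $23$ we get $\mu=1$ and $\nu_0\ge2$, which is impossible. For $n=56$ we get $\mu=2$, and the $\nu_i$ are $1,1,0$; none of the four numbers exceeds $3\mu/4$.

There remains $2.Ru$, with $n=28$ and $\mu=\nu=1$. Here $c^8$ centralizes $P$, so $c^8=\pm1$. On each five-dimensional constituent of $V'|P$, the element $c^4$ has eigenvalues $\theta,\theta,\theta,-\theta,-\theta$, where $\theta^2=c^8$. Thus $1=\det c=\pm\theta^7$, and so $\theta=\pm1$. It follows that $V'$ and $V^E$ are self-dual representations of $I$. But $\chi$ is not real.
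\end{proof}

\begin{prop}
For the five pairs $(S,p)$ in {\rm(A6)}, we cannot have $N\ge p^2$.
\end{prop}
\begin{proof}
Suppose $N\ge p^2$. Put $x=N\rho^2$ and $e=Nn^{-2}\dim\End_I V$. Rigidity says that
\begin{equation}\label{J}
J+2Nn^{-2}=e+Nn^{-2}\langle|\chi|^2\rangle\le e+x+J\rho^2.
\end{equation}
Here $\rho\le1/100$, and $e\le Nn^{-2}\dim\End_PV\le1+x$.

We can do better when $J=1$. Then $\sigma(1-1/p)\le\langle1\rangle\le26/25$, so $\sigma\le13/10$. If $m\le3$, then \eqref{parseval} gives $mM\le0.51n'^2$, contrary to Lemma \ref{dom}. So $m\ge4$, and
$$\dim\End_IV\le\tfrac14\dim\End_PV+\tfrac34\dim\End_PV^E.$$
The character of $V^E$ is at most $n(1/q+\rho)$ on $E$, and has absolute value at most $\rho n$ on the rest of $P$. So when $J=1$,
$$e\le\tfrac14(1+x)+\tfrac34(1/q+2\rho+x)\le0.415+x.$$
Whatever the value of $J$, \eqref{J} now forces $x>1/4$. By (A6), three cases remain, all with $p=5$.

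For $Ly$ in degree $2480$, the order of $I$ is prime to $11$. So $\chi$ is real on $I$, a contradiction.

For the Monster in degree $196883$, we have $x<0.9$, so $J\le2$. Also $x>1/4$ gives $N=5^9$. By \eqref{euler}, $\langle\chi\rangle\le nJ/N<1$. But $\chi\ge3$ on $P$, so $\langle\chi\rangle>3$.

For the Baby Monster in degree $4371$, we have $x<0.361$, so $J=1$; also $N=5^6$. On $P\smallsetminus\{1\}$ we have $\chi^2\le17\chi+84$. With $\langle\chi\rangle\le n/N$, this gives $\langle\chi^2\rangle<89$. Then \eqref{J} yields $1<0.415+0.361+0.073$, which is false.
\end{proof}

\section{Appendix: Facts about the sporadic groups}

The following facts come from the character tables and subgroup lists in \cite{ATLAS}.

\smallskip\noindent\emph{The group $HN$.}
\begin{itemize}
\item[(H1)] The two characters of degree $133$ are real, and the outer automorphism exchanges them. They take the value $-7$ on 5A, the value $8$ on 5B, and values less than $8$ on the other elements of order $5$.
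\item[(H2)] $|HN|_5=5^6$. The centralizer of a 5A element is $5\times PSU_3(5)$. The normalizer of a 5B subgroup is $5^{1+4}{:}2^{1+4}.5.4$, whose $O_5$ is $5^{1+4}$, self-centralizing and of exponent $5$.
\item[(H3)] No maximal subgroup has order divisible by $5^5\cdot7$ or by $5\cdot19$.
\end{itemize}

\noindent\emph{The group $Co_1$.}
\begin{itemize}
\item[(C1)] It has no outer automorphisms. In the rational representation of degree $24$ of $2.Co_1$, the classes 5A, 5B, 5C have traces $-6,4,-1$. The subgroup $PSU_3(5)\subset McL$ acts as $21+1+1+1$.
\item[(C2)] The normalizer of a 5C subgroup is $5^{1+2}{:}GL_2(5)$, with $GL_2(5)$ faithful on the Frattini quotient of $5^{1+2}$.
\item[(C3)] The maximal subgroups of order divisible by $5^4$ are this one and $5^3{:}(4\times A_5).2$.
\end{itemize}

\noindent\emph{The other pairs.} Let $p\ge5$ divide $|S|$, and exclude $J_2$, $Co_1$, $HN$ when $p=5$. Let $\chi$ be a faithful irreducible character of a quasisimple cover $G$ of $S$. Define $n$ and $\rho$ as in Section 6, and write $\mathbb B,\mathbb M$ for the Baby Monster and the Monster.
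\begin{itemize}
\item[(A1)] A Sylow $p$-subgroup has exponent $p$ and order at most $p^3$, except for $(Ly,5)$, $(\mathbb B,5)$, $(\mathbb M,5)$, $(\mathbb M,7)$. If its order is $p^3$, it is extraspecial.
\item[(A2)] We have $\rho\le1/4$. The primitive $p$-th roots of unity occur as eigenvalues of an element of order $p$ with multiplicities within a factor $2$ of one another. For $p=5$ the multiplicities are equal, unless $S$ is $J_1$ or $J_3$, where $\rho\le1/6$.
\item[(A3)] If $p^2$ divides $|S|$, then $\rho\le1/(p+2)$, except for $(G,n,p)=(6.Suz,12,5)$ and $(2.Co_1,24,7)$. In these two cases, $\chi$ restricts to a Sylow subgroup as a sum of distinct nontrivial characters. In the first, $\chi$ is not real. In the second, the Sylow normalizer $7^2{:}(3\times2A_4)$ induces no automorphism of order $24$.
\item[(A4)] We have $|S|_p=p^3$ for $HS$, $McL$, $Co_3$, $Co_2$, $Ru$, $Th$ when $p=5$; for $He$, $O'N$, $Fi_{24}'$ when $p=7$; and for $(J_4,11)$ and $(\mathbb M,13)$. The central elements of these Sylow subgroups are rational in $G$. The three groups with $p=7$ have no element of order $48$, and $\mathbb M$ has none of order $168$.
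\item[(A5)] Suppose $p=5$, $|S|_5=5^3$ and $\rho>1/16$. Then $\chi$ is one of the following, where $z\ne1$ is central in a Sylow subgroup.
\begin{itemize}
\item Degree $22$ for $HS$ or $McL$, or degree $23$ for $Co_3$ or $Co_2$, with $\chi(z)=n-25$.
\item Degree $56$ for $2.HS$, with $\chi(z)=6$ and values $-4,1$ on the other elements of order $5$.
\item Degree $28$ for $2.Ru$, with $\chi(z)=3$. Here $\chi$ is not real, and a Sylow subgroup has centralizer $\langle z\rangle\times Z(G)$.
\end{itemize}
\item[(A6)] For $(J_4,11)$ and the four pairs in (A1), we have $\rho\le1/100$. Moreover $|S|_p\,\rho^2\le1/4$, with three exceptions, all for $p=5$.
\begin{itemize}
\item $Ly$ in degree $2480$, with character field $\Q(\sqrt{-11})$. No element of order $11$ normalizes a nontrivial $5$-subgroup.
\item $\mathbb B$ in degree $4371$, with values $21,-4,1$ on nontrivial $5$-elements.
\item $\mathbb M$ in degree $196883$, with values $133,8,3$ on nontrivial $5$-elements.
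\end{itemize}
\end{itemize}

\end{document}
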